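\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,xcolor,mdframed,url}

\newcommand{\mdp}{\mathcal{M}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Obs}{\mathsf{Z}}
\newcommand{\Distr}{\mathsf{Distr}}
\newcommand{\mats}{\mathcal{A}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\st}[1]{\mathsf{#1}}

\begin{document}
\title{Tractable Filtering for Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A runtime monitor for a partially observable Markov decision process (MDP)
must bound the risk of the hidden state, however the nondeterminism is
resolved. Existing algorithms either track exponentially many beliefs or store
and reanalyze the whole trace. We show that one vector and a succinct window
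of recent observations suffice for every MDP, without mixing or observability
assumptions. Under every scheduler, with probability $1-\delta$, our monitor
never underestimates the conditional risk during an infinite run. On every
trace, its output is at most $1+\eps$ times the worst-case risk of the model
in which probabilities may vary by a factor $1\pm\eta$. After $t$ observations
it uses $\poly(|\mdp|,\log\frac{t}{\eps\delta\eta})/\eta$ bits. With noisy
sensors, its time per observation obeys a bound of the same form. We also show
that these qualifications are necessary. Setting $\delta=0$ or $\eta=0$ forces
exponential memory, the factor $1/\eta$ is optimal up to logarithms, and the
time bound does not extend to all MDPs unless
$\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{abstract}

\section{Introduction}

A runtime monitor watches a safety-critical system through its sensors and
warns when the system is likely to be in danger. It runs for as long as the
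system does, so it can afford neither to record every reading nor to slow down
as readings accumulate. For hidden Markov models, forward filtering meets this
demand: the past is summarized by one distribution over states, the
\emph{belief}~\cite{stoller}.

Many systems also contain behavior for which no probabilities are known, such
as the decisions of other agents. Junges, Torfah and Seshia~\cite{jts}
therefore introduced monitors for MDPs. Each scheduler that resolves the
nondeterminism induces a belief, and the risk of a trace is the largest
expected risk among these beliefs. They showed that a filter may have to track
exponentially many beliefs, and that discarding beliefs or small probabilities
can make it unsound. Their alternative unrolls the MDP along the trace. It
runs in polynomial time, but its memory and its time per observation grow at
least linearly with the trace. They left tractable filtering and approximate
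monitoring open~\cite[Secs.~4.2, 4.3 and~8]{jts}. Later work accelerated the
analysis of the unrolling~\cite{ceska} and extended it to learned interval
models~\cite{skurka}, but still processes the whole trace.

We give a tractable filter. It rests on two relaxations of the exact problem.
First, the monitor may underestimate the risk on a set of runs that has
probability at most $\delta$ \emph{under every scheduler}. The cost depends
only logarithmically on $\delta$. Second, the monitor may be as cautious as
the exact monitor of a model whose probabilities carry a relative tolerance
$\eta$. Estimated models come with such a tolerance anyway.

The filter cuts the trace into blocks. After each block it computes the
largest possible probability of every state, multiplies it by twice the number
of states, and truncates it at one. The resulting vector replaces the entire
past. Multiplication makes the vector dominate the true belief with high
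probability. The distortion it causes is polynomial, and we show that the
tolerance of the next block absorbs it. Thus errors do not accumulate, even if
the system never forgets its initial state.

\subsubsection*{Contribution and outline.}
Our main result, Theorem~\ref{thm:main} in Sec.~\ref{sec:problem}, is a
monitor for arbitrary MDPs whose memory is polynomial in the model and
polylogarithmic in the length of the trace. Its time per observation is
bounded in the same way if the sensors are noisy, or if the tolerance permits
lost readings. To our knowledge, it is the first such monitor.
Sec.~\ref{sec:filter} defines the filter and proves it sound.
Sec.~\ref{sec:precision} proves that it is not overly cautious, and
Sec.~\ref{sec:cost} bounds its cost. Sec.~\ref{sec:lower} shows that neither
relaxation suffices alone and that the trade-off between memory and tolerance
is essentially optimal. An example comes first, and related work is discussed
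in Sec.~\ref{sec:related}.

\subsubsection*{Motivating example.}
In the landing scenario of~\cite{jts}, an aircraft tracks a ground vehicle
through a noisy perception module. Suppose the vehicle is either a mower,
which stays on the grass, or a tug, which may cross the runway. Early readings
indicate a mower at overwhelming odds. The vehicle then passes behind a
hangar, where readings are uninformative. A monitor that keeps only recent
readings must raise a false alarm, since the same readings could have followed
the sighting of a tug. A monitor that rounds the probability of a tug to zero
cannot recover if the evidence turns.

Small probabilities must therefore be kept, and nondeterminism makes this
expensive. If a tug may have turned left or right, the possible beliefs
include $(1-a,a,0)$ and $(1-a,0,a)$, and further choices can multiply their
number. Our filter keeps only their \emph{envelope} $(1-a,a,a)$, suitably
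rescaled. The envelope is not a belief, but it is within a factor of two of
the average belief. If the sensor model is accurate only up to a factor
$1\pm\eta$, then $O(1/\eta)$ further noisy readings blur the odds by that much
anyway.

\section{Online Monitoring under Imprecise Models}\label{sec:problem}

We fix the model, state the problem and the main theorem, and collect the
facts about schedulers that the proofs use.

\subsubsection{Markov decision processes.}
It is convenient to draw the next state and its observation together.

\begin{definition}[MDP]
An MDP $\mdp=\langle S,s_0,\Act,\Obs,P\rangle$ consists of finite sets of
states, actions and observations, an initial state $s_0$, and a partial
function $P\colon S\times\Act\to\Distr(S\times\Obs)$ that is defined for at
least one action in every state.
\end{definition}

The models of~\cite{jts} take this form after multiplying transition and
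observation probabilities and adding a state that samples the initial
distribution. An MDP comes with a \emph{state risk}
$r\colon S\to\mathbb{Q}_{\ge0}$. Probabilities are rational, and $|\mdp|$ is
the encoding size, including $r$. We write $n=|S|$ and let $b\ge1$ be the
least integer such that all nonzero probabilities are at least $2^{-b}$.
Inequalities between vectors or matrices are entrywise, $|x|$ is the sum of
the entries of a vector $x\ge0$, and $e_s$ is the unit vector of $s$. We put
$0/0=0$.

A \emph{scheduler} $\sigma$ maps each history of states, actions and
observations to a distribution over the available actions. Seeing the
observations lets it react to the monitor, and does not change the worst-case
risk of any trace. For a trace $\tau\in\Obs^*$, let $x_\sigma(\tau)(s)$ be the
probability of emitting $\tau$ and then being in $s$. Put
\[
 R_\sigma(\tau)=\frac{x_\sigma(\tau)\,r}{|x_\sigma(\tau)|},
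 \qquad R(\tau)=\sup_\sigma R_\sigma(\tau).
\]
The function $R$ is the trace risk of~\cite{jts}.

\subsubsection{Formal problem statement.}
We consider two ways of adding a tolerance $\eta\in[0,1)$ to the model.

\begin{definition}[Relaxations]
In the \emph{interval relaxation} $\mdp^\eta$, a scheduler in state $s$
chooses an action $\alpha$ and a distribution $Q$ with
$(1-\eta)P(s,\alpha)\le Q\le(1+\eta)P(s,\alpha)$, which is used in place of
$P(s,\alpha)$. In the \emph{lossy relaxation}, it chooses $\alpha$ and a
probability of at most $\eta$ with which the observation is replaced by a
fresh symbol $\bot$.
\end{definition}

Both relaxations are finite MDPs, as their choices are mixtures of finitely
many extreme ones. The interval relaxation preserves impossible and certain
outcomes. We write $R^\eta$ for its trace risk.

A \emph{monitor} is a deterministic algorithm that reads each observation once
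and outputs a floating-point number $\rho(\tau)$ after every prefix $\tau$.
Let $\tau_t$ denote the first $t$ observations of a run.

\begin{mdframed}[backgroundcolor=black!10]
\textbf{The Online Monitoring Problem.} Given $\mdp$ and $\eta,\eps,\delta$,
construct a monitor that is
\begin{itemize}
\item \emph{$\delta$-sound:}
$\Pr_\sigma\big[\rho(\tau_t)\ge R_\sigma(\tau_t)\text{ for all }t\big]
\ge1-\delta$ for every scheduler $\sigma$;
\item \emph{$(\eta,\eps)$-precise:} $\rho(\tau)\le(1+\eps)R^\eta(\tau)$ for
every trace $\tau\in\Obs^*$.
\end{itemize}
\end{mdframed}

The only $0$-sound and $(0,0)$-precise monitor is $R$ itself. For $\delta>0$,
soundness retains the operational guarantee of $R$. Suppose $r(s)$ is the
probability that a landing begun in $s$ fails, and the aircraft lands at a
time that is determined by the observations and at which $\rho\le\lambda$.
Summing $|x_\sigma(\tau)|R_\sigma(\tau)$ over the traces at which it lands
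gives, for every $\sigma$,
\[
 \Pr\nolimits_\sigma[\text{it lands and fails}]
 \le\lambda\Pr\nolimits_\sigma[\text{it lands}]+\delta .
\]

For a word $w$, let $\ell_s(w)$ be the least probability, over all schedulers,
of emitting $w$ from $s$. Call $\mdp$ \emph{$h$-unpredictable} if
$\ell_s(w)\le1/2$ for all $s$ and all $w$ of length $h$. If the sensors are
noisy, in the sense that no $P(s,\alpha)$ gives one observation probability
above $1-\nu$, then $h=\lceil1/\nu\rceil$ works.

\begin{theorem}\label{thm:main}
Let $1/\eta$, $1/\eps$ and $1/\delta$ be integers greater than one, and put
$L=\log\frac{|\mdp|\,t}{\eps\delta\eta}$. For every MDP $\mdp$ there are
$\delta$-sound monitors with the following properties up to every time $t$.
They are uniform in $\mdp$ and the parameters.
\begin{enumerate}
\item The first is $(\eta,\eps)$-precise and uses $\poly(|\mdp|,L)/\eta$ bits
of memory.
\item If $\mdp$ is $h$-unpredictable for a given $h$, the second is
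$(\eta,\eps)$-precise, and its memory and time per observation are at most
$h\cdot\poly(|\mdp|,L)/\eta$.
\item The third is $(\eta,\eps)$-precise with respect to the lossy relaxation,
and its memory and time per observation are at most $\poly(|\mdp|,L)/\eta$.
\end{enumerate}
\end{theorem}

The three monitors use the same filter. They differ only in how they cut the
trace into blocks and store them.

\subsubsection{Words as matrices.}
For a word $w$, let $\mats_w$ be the set of $S\times S$ matrices in which
every row $s$ equals $x_\sigma(w)$ for some scheduler $\sigma$ started in $s$.
Different rows may use different schedulers. Let $C(\tau)$ be the set of
nonnegative multiples of the vectors $x_\sigma(\tau)$.

\begin{lemma}\label{lem:facts}
The following hold in every MDP.
\begin{enumerate}
\item[(a)] $\mats_w$ is a product of polytopes, one for each row. For
$w=z_1\dots z_m$ and $c\in\mathbb{R}^S$, the recursion
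\begin{equation}\label{eq:bellman}
 V_m=c,\qquad V_{j-1}(s)=\max_\alpha\sum_{s'}P(s,\alpha)(s',z_j)\,V_j(s')
\end{equation}
yields $V_0(s)=\max_{A\in\mats_w}(Ac)(s)$. The maximizing actions attain this
value for all $s$ at once. The same holds for minima.
\item[(b)] $C(\tau)$ is a convex cone, and $xA\in C(\tau w)$ for all
$x\in C(\tau)$ and $A\in\mats_w$.
\item[(c)] For all $\sigma$ and $\tau$ there are matrices $A_w\in\mats_w$, one
for each word $w$, such that $x_\sigma(\tau w)=x_\sigma(\tau)A_w$ and
$\sum_{w\in W}|uA_w|\le|u|$ for every $u\ge0$ and every prefix-free set $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since schedulers remember the history, a mixture of schedulers is equivalent
to a scheduler. Over a finite horizon, every scheduler is a mixture of
finitely many deterministic ones. This gives the convexity claims, and
\eqref{eq:bellman} is backward induction~\cite{puterman}. For the product in
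(b), switch after $|\tau|$ steps to the scheduler that defines the row of the
current state. For (c), condition on emitting $\tau$ and being in $s$. The
continuation is a mixture of schedulers started in $s$, and it defines row $s$
of all the $A_w$. If the condition has probability zero, take any scheduler.
Emitting different words of $W$ are disjoint events, which gives the
inequality. \qed
\end{proof}

\section{Filtering with a Single Vector}\label{sec:filter}

We define the filter and prove that it is sound, however the trace is cut into
blocks.

\subsection{The envelope filter}
The filter uses one kind of query. For vectors $0\le x^-\le x^+$ and $c\ge0$,
let
\[
 \val(x^-,x^+,w,c)=\max\Big\{\frac{xAc}{|xA|}\;\Big|\;
 x^-\le x\le x^+,\ A\in\mats_w\Big\}.
\]
The vectors $xA$ form a polytope in the nonnegative orthant, so the maximum is
attained at a vertex. This is the monitoring problem of~\cite{jts} on the word
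$w$ alone, with a box of priors.

A \emph{block rule} cuts the trace into nonempty blocks $w_1,w_2,\dots$,
deciding from the observations read so far whether the current block ends.
Given $\tau^{(k)}=w_1\cdots w_k$, the possible next blocks thus form a
prefix-free set. A block need not ever end. For $k\ge0$, let
$\delta_k=\frac{\delta}{(k+1)(k+2)}$, and let $\gamma_k$ be the largest power
of two that is at most $\frac{\eps\delta_k}{16n}$.

\begin{definition}[Envelope filter]\label{def:filter}
Let $u_0=e_{s_0}$. For $k\ge1$ and $s\in S$, let
\[
 p_k(s)=\val(u_{k-1},u_{k-1},w_k,e_s),\qquad
 u_k(s)=\min\{1,\,2n\,\hat p_k(s)\},
\]
where $\hat p_k$ is a computed approximation with $p_k\le\hat p_k\le2p_k$.
After reading $\tau$, let $k$ be the number of complete blocks minus one, or
$0$ if there is none, and write $\tau=\tau^{(k)}v$. The filter outputs a
number $\rho(\tau)$ with
\[
 (1+\tfrac\eps4)\,\xi\;\le\;\rho(\tau)\;\le\;(1+\tfrac\eps4)^2\,\xi,
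 \qquad\text{where }\xi=\val(\gamma_ku_k,u_k,v,r).
\]
\end{definition}

The filter stores only $k$, the vector $u_k$ and the \emph{window} $v$, which
spans at most two blocks. When the second of them ends, it computes $u_{k+1}$
and discards $u_k$ and $w_{k+1}$. By definition, $|u_k|\le n$, and for
$k\ge1$,
\begin{equation}\label{eq:envelope}
 u_{k-1}A\le|u_{k-1}A|\,p_k\ \text{ for all }A\in\mats_{w_k},
 \qquad p_k\le u_k\le4n\,p_k .
\end{equation}

\subsection{Soundness}
Fix a scheduler $\sigma$. If block $k$ ends, let
$\mu_k=x_\sigma(\tau^{(k)})/|x_\sigma(\tau^{(k)})|$ be the true belief, and
let $\Lambda_k\in(0,\infty]$ be the least number with
$\mu_k\le\Lambda_ku_k$. Otherwise let $\Lambda_k=0$.

\begin{lemma}\label{lem:dominate}
$\Ex_\sigma[\Lambda_k]\le2$ for all $k$.
\end{lemma}
\begin{proof}
We have $\Lambda_0=1$. Assume the claim for $k$, and condition on a value of
$\tau^{(k)}$ of positive probability. Then $\Lambda_k$ is finite. Take the
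matrices $A_w$ of Lemma~\ref{lem:facts}(c). A possible next block $w$ occurs
with conditional probability $|\mu_kA_w|$. If it occurs,
\eqref{eq:envelope} gives
\[
 \mu_{k+1}=\frac{\mu_kA_w}{|\mu_kA_w|}
 \le\Lambda_k\frac{u_kA_w}{|\mu_kA_w|}
 \le\Lambda_k\frac{|u_kA_w|}{|\mu_kA_w|}\,p_{k+1}.
\]
For each $s$, either $u_{k+1}(s)=1\ge\mu_{k+1}(s)$ or
$u_{k+1}(s)\ge2n\,p_{k+1}(s)$. Hence
\[
 \Lambda_{k+1}\le1+\frac{\Lambda_k}{2n}\cdot\frac{|u_kA_w|}{|\mu_kA_w|}.
\]
Multiply by $|\mu_kA_w|$ and sum over the possible next blocks. They are
prefix-free, so $\sum_w|u_kA_w|\le|u_k|\le n$. We obtain
$\Ex_\sigma[\Lambda_{k+1}]\le1+\Ex_\sigma[\Lambda_k]/2\le2$. \qed
\end{proof}

\begin{proposition}\label{prop:sound}
For every block rule, the envelope filter is $\delta$-sound.
\end{proposition}
\begin{proof}
Fix $k$, condition on $\tau^{(k)}$, and drop the index from
$\mu_k,u_k,\Lambda_k,\gamma_k$. For a continuation $v$ of positive
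probability, put $\Xi_v=\Lambda|uA_v|/|\mu A_v|$. Let $W$ consist of those $v$
with $\Xi_v>2n/\delta_k$ that have no proper prefix with this property. As $W$
is prefix-free, the run continues with a word in $W$ with conditional
probability
\[
 \sum_{v\in W}|\mu A_v|\le\frac{\delta_k\Lambda}{2n}\sum_{v\in W}|uA_v|
 \le\frac{\delta_k\Lambda}{2}.
\]
By Lemma~\ref{lem:dominate}, the unconditional probability is at most
$\delta_k$. Since $\sum_k\delta_k=\delta$, with probability at least
$1-\delta$ this happens for no $k$.

Consider such a run at a time when the filter holds $u=u_k$ and the window
$v$. The vector $x=\frac{1-\gamma}{\Lambda}\mu+\gamma u$ satisfies
$\gamma u\le x\le u$. Therefore
\[
 \xi\ge\frac{xA_vr}{|xA_v|}
 \ge\frac{\mu A_vr}{|\mu A_v|+\frac{\gamma\Lambda}{1-\gamma}|uA_v|}
 =\frac{R_\sigma(\tau^{(k)}v)}{1+\frac{\gamma}{1-\gamma}\Xi_v}.
\]
Finally, $\frac{\gamma}{1-\gamma}\Xi_v\le2\gamma\cdot2n/\delta_k\le\eps/4$, so
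the output is at least $R_\sigma(\tau^{(k)}v)$. \qed
\end{proof}

\section{Precision by Discounting}\label{sec:precision}

The filter distorts its beliefs after every block. We show that a scheduler of
the relaxed model can reproduce each distortion during the following block.
Let $\mdp'$ be either relaxation. We write $\mats'_w$, $C'(\tau)$ and $R'$ for
its matrices, cones and trace risk. Note that $\mats_w\subseteq\mats'_w$.

\subsection{Discountable words}
Conditioning ignores a common factor. To change the relative weights of the
states, it thus suffices to make the next observations less likely from some
of them.

\begin{definition}[Discountable word]
A word $w$ is \emph{$\theta$-discountable} if there are $A^\circ\in\mats_w$
and $J\in\mats'_w$ such that $J\le\theta A^\circ$, and $A^\circ\one\le A\one$
for all $A\in\mats_w$. A block rule is \emph{adequate} if, for all $k\ge0$,
the block $w_{k+1}$ and all its extensions are $\theta_{k+1}$-discountable,
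where $\theta_{k+1}=\eps\gamma_k/(32n^2)$.
\end{definition}

\begin{lemma}\label{lem:reweight}
Let $w$ be $\theta$-discountable, witnessed by $A^\circ$ and $J$. Let
$y\in C'(\tau)$ and $0\le x\le y\le Dx$. For every $A\in\mats_w$, the cone
$C'(\tau w)$ contains a vector $xA+f$ with $0\le f\le D\theta\,xA^\circ$.
\end{lemma}
\begin{proof}
Let row $s$ of $A'$ be the mixture of row $s$ of $A$, with weight $x(s)/y(s)$,
and row $s$ of $J$, with the remaining weight. By Lemma~\ref{lem:facts},
$A'\in\mats'_w$ and $yA'\in C'(\tau w)$. Moreover, $yA'=xA+(y-x)J$ and
$0\le(y-x)J\le D\theta\,xA^\circ$. \qed
\end{proof}

The next lemma is the reason that errors do not accumulate. Its constant does
not depend on $k$.

\begin{lemma}\label{lem:invariant}
Under an adequate block rule, for every trace and every $k$ for which
$\tau^{(k)}$ is defined, there is $y_k\in C'(\tau^{(k)})$ with
$u_k\le y_k\le8n^2u_k$.
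\end{lemma}
\begin{proof}
Take $y_0=u_0$. For the step, write $u=u_k$ and $p=p_{k+1}$, and let $A^\circ$
witness that $w_{k+1}$ is $\theta_{k+1}$-discountable. For each $s$ with
$p(s)>0$, choose $A^s\in\mats_{w_{k+1}}$ that attains $p(s)$. Apply
Lemma~\ref{lem:reweight} to $u\le y_k\le8n^2u$. As $8n^2\theta_{k+1}\le1$, it
yields
\[
 g^s=\frac{uA^s+f^s}{|uA^s|}\in C'(\tau^{(k+1)}),\qquad 0\le f^s\le uA^\circ .
\]
By \eqref{eq:envelope}, $uA^s\le|uA^s|\,p$ and
$uA^\circ\le|uA^\circ|\,p\le|uA^s|\,p$. Hence $g^s\le2p$, while
$g^s(s)\ge p(s)$. The sum $g$ of the vectors $g^s$ lies in
$C'(\tau^{(k+1)})$ and satisfies $p\le g\le2np$. By \eqref{eq:envelope} again,
\[
 u_{k+1}\le4np\le4ng\le8n^2p\le8n^2u_{k+1}.
\]
Take $y_{k+1}=4ng$. \qed
\end{proof}

\begin{proposition}\label{prop:precise}
Under an adequate block rule, $\rho(\tau)\le(1+\eps)R'(\tau)$ for every trace
$\tau$.
\end{proposition}
\begin{proof}
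Write $\tau=\tau^{(k)}v$ as in Definition~\ref{def:filter}. If $k=0$, the
priors are multiples of $e_{s_0}$, so $\xi=R(\tau)\le R'(\tau)$. Otherwise $v$
extends $w_{k+1}$ and is $\theta_{k+1}$-discountable. Assume $\xi>0$, and let
$x$ and $A$ attain $\xi$. From $\gamma_ku_k\le x\le u_k$ and
Lemma~\ref{lem:invariant} we get $x\le y_k\le(8n^2/\gamma_k)\,x$. By
Lemma~\ref{lem:reweight}, $C'(\tau)$ contains a vector $xA+f$ with $f\ge0$ and
$|f|\le\frac\eps4|xA^\circ|\le\frac\eps4|xA|$. Thus
\[
 R'(\tau)\ge\frac{(xA+f)\,r}{|xA|+|f|}\ge\frac{\xi}{1+\eps/4}.
\]
In both cases, $\rho(\tau)\le(1+\eps/4)^3R'(\tau)\le(1+\eps)R'(\tau)$. \qed
\end{proof}

\subsection{Unlikely words are discountable}
In the lossy relaxation, every word $w$ is $(1-\eta)^{|w|}$-discountable. Take
$A^\circ$ from Lemma~\ref{lem:facts}(a), minimizing with $c=\one$, and always
choose the largest loss probability.

The interval relaxation is more delicate. Probabilities must still sum to one,
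and steps that are certain cannot be changed at all. The available discount is
governed by how unlikely the word is, and not by its length.

\begin{lemma}\label{lem:tilt}
Let $\kappa=\eta/(b+1)$. In $\mdp^\eta$, every word $w$ is
$(\max_s\ell_s(w))^\kappa$-discountable.
\end{lemma}
\begin{proof}
Let $w=z_1\dots z_m$ and $\ell^j(s)=\ell_s(z_{j+1}\dots z_m)$. These vectors
satisfy \eqref{eq:bellman} with minima and $c=\one$. Fix minimizing actions,
and let $A^\circ$ be the matrix of the resulting scheduler. It has the least
row sums in $\mats_w$.

We tilt this scheduler. Suppose it is in state $s$ at step $j$ and plays
$\alpha$. If $\ell^{j-1}(s)=0$, use $Q=P(s,\alpha)$. Otherwise define, on the
outcomes of $P(s,\alpha)$,
\[
 X(s',z)=\begin{cases}\ell^j(s')/\ell^{j-1}(s)&\text{if }z=z_j,\\
 0&\text{otherwise,}\end{cases}
 \qquad Y=\min\{1+\kappa,\,X^{-\kappa}\},
\]
where $0^{-\kappa}=\infty$. Under $P(s,\alpha)$ we have $\Ex[X]=1$, and
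therefore $X\le2^b$. By convexity of $X^{-\kappa}$ we have
$Y\ge1+\kappa(1-X)$. It follows that
\[
 1\le\Ex[Y]\le1+\kappa,\qquad 1-b\kappa\le2^{-b\kappa}\le Y\le1+\kappa .
\]
Put $Q=P(s,\alpha)\cdot Y/\Ex[Y]$. This is a distribution, and
$Y/\Ex[Y]\in[1-\eta,1+\eta]$, so $Q$ is available in $\mdp^\eta$. Let $J$ be
the matrix of the tilted scheduler.

Both schedulers have the same paths. Consider one that starts in $s$ and emits
$w$. Each of its suffixes has positive probability under the minimizing
scheduler, so all values $\ell^j$ along it are positive. Tilting multiplies
the probability of each step by at most $X^{-\kappa}$, and the values of $X$
telescope to $1/\ell_s(w)$. The probability of the path is thus multiplied by
at most $\ell_s(w)^\kappa$. Summing over the paths with given endpoints proves
the claim. \qed
\end{proof}

Let $H_k=\lceil\kappa^{-1}\log_2(1/\theta_k)\rceil$. Extending a word does not
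increase $\ell_s$. So a block rule is adequate for $\mdp^\eta$ whenever it
guarantees
\begin{equation}\label{eq:unlikely}
 \ell_s(w_k)\le2^{-H_k}\qquad\text{for all }s\in S\text{ and }k\ge1.
\end{equation}

\section{Memory and Promptness}\label{sec:cost}

It remains to evaluate queries and to store the window. The entries of $u_k$
can be exponentially small in $t$, so we use floating-point numbers whose
exponents are binary integers.

\begin{lemma}\label{lem:query}
Let the nonzero entries of $x^-,x^+,c$ lie in $[2^{-B},2^B]$, let
$0<\zeta\le1$, and put $F=\log((B+|w|+|\mdp|)/\zeta)$. A number between
$\val(x^-,x^+,w,c)$ and $(1+\zeta)\val(x^-,x^+,w,c)$ can be computed in $O(F)$
backward passes over $w$. A pass performs $O(|\mdp|)$ operations per letter on
$O(n)$ numbers of $O(F)$ bits.
\end{lemma}

The algorithm combines bisection with \eqref{eq:bellman}, as
in~\cite{ceska}. Appendix~\ref{app:query} contains the proof, including the
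analysis of rounding errors.

In a general MDP, a block may have to be very long before it satisfies
\eqref{eq:unlikely}. But then it is predictable from some state, and so it can
be compressed.

\begin{lemma}\label{lem:compress}
There is a block rule that guarantees \eqref{eq:unlikely} and uses
$H_k\cdot\poly(|\mdp|,L)$ bits for block $k$. Within that space, every letter
of the block read so far can be recomputed.
\end{lemma}
\begin{proof}
Fix one action in each state. Let $\phi_s(w)\ge\ell_s(w)$ be the probability
that the resulting Markov chain emits $w$ from $s$. For each $s$, run the
forward algorithm on the current block with upward rounding. In step $j$, use
mantissas of $O(\log(2nj))$ bits, so that the relative error of the step is at
most $1/(50j^2)$. All terms are nonnegative. We thus obtain deterministic
estimates with $\phi_s(w)\le\hat\phi_s(w)\le1.1\,\phi_s(w)$, using $O(n^2L)$
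bits.

Call $s$ \emph{live} until $\hat\phi_s(w)\le2^{-H_k}$ holds for the first
time. End the block when no state is live. As $\phi_s$ does not increase along
the block, this guarantees \eqref{eq:unlikely}.

After $w$, each live state predicts the first letter $z'$ that maximizes
$\hat\phi_s(wz')$. If the actual letter $z$ differs, it logs $z$ and its
position. In that case $\phi_s(wz)\le1.1\,\phi_s(wz')$ and
$\phi_s(wz)+\phi_s(wz')\le\phi_s(w)$, so
$\phi_s(wz)\le\frac{11}{21}\phi_s(w)<\phi_s(w)/\sqrt2$. A live state has
$\phi_s(w)>2^{-H_k-1}$. Each log therefore has at most $2H_k+3$ entries of
$O(L)$ bits. Some state was live before the most recent letter. Replaying its
predictions with the corrections from its log regenerates the block. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Up to time $t$, only indices $k\le t+1$ occur. So $\log(1/\theta_k)=O(L)$ and
$H_k=O(bL/\eta)$. We use the following block rules.
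\begin{enumerate}
\item The rule of Lemma~\ref{lem:compress}.
\item Block $k$ has length $hH_k$. Concatenating minimizing schedulers gives
$\ell_s(ww')\le\ell_s(w)\max_{s'}\ell_{s'}(w')$, so \eqref{eq:unlikely} holds.
\item Block $k$ has length $\eta^{-1}\lceil\log_2(1/\theta_k)\rceil$, so that
$(1-\eta)^{|w_k|}\le\theta_k$.
\end{enumerate}
Each rule is adequate for its relaxation. Propositions~\ref{prop:sound}
and~\ref{prop:precise} give soundness and precision.

If $p_{k+1}(s)>0$, some path that emits $w_{k+1}$ leads to $s$ from a state
$s'$ with $u_k(s')>0$. A deterministic scheduler that follows this path shows
that $p_{k+1}(s)\ge u_k(s')\,2^{-b|w_{k+1}|}/n$. By induction, the nonzero
entries of $u_k$ are at least $2^{-bt}$. Lemma~\ref{lem:query} therefore
applies to all queries with $F=O(L)$, and $u_k$ occupies $O(nL)$ bits.

Each observation causes at most $n+1$ queries, on words of at most two blocks.
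Under the first rule, their letters are recomputed on demand, which gives the
memory bound. Under the other two rules the window is stored explicitly. Its
length is $O(hbL/\eta)$ and $O(L/\eta)$, respectively, which gives the bounds
on memory and time. \qed
\end{proof}

\begin{remark}
The theorem extends to MDPs and hidden Markov models that are given by
probability intervals, as in~\cite{skurka}. Such a model is an MDP whose
actions are the vertices of the interval polytopes. These vertices have
polynomial bit size, so $b$ is polynomially bounded. The maximum in
\eqref{eq:bellman} is found by sorting the outcomes by value and assigning
probability greedily, so the actions need not be listed. The monitor is then
$\delta$-sound for every behavior within the intervals. Its output is at most
$1+\eps$ times the risk for the intervals widened by a factor $1\pm\eta$.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

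We show that the failure probability, the tolerance and the restriction on the
time bound in Theorem~\ref{thm:main} are all needed.

\subsection{Neither relaxation suffices alone}

\begin{theorem}\label{thm:lower}
Let $d$ be sufficiently large and $N=d\lfloor2^{d/20}/d\rfloor$. There are two
$1$-unpredictable MDPs with $O(d)$ states and size $\poly(d)$ such that:
\begin{enumerate}
\item[(a)] On the first, every $0$-sound and $(\frac12,1)$-precise monitor
uses $\Omega(N)$ bits within $O(N)$ steps.
\item[(b)] On the second, for $0\le\eta\le\frac1{50N}$, every $\frac12$-sound
and $(\eta,\frac1{10})$-precise monitor uses $\Omega(N)$ bits within
$N^{O(1)}$ steps.
\end{enumerate}
Both claims also hold for the lossy relaxation.
\end{theorem}

These bounds are exponential in $d$, at times for which $L=O(d)$. For
$\eta=1/(50N)$, part (b) gives $\Omega(1/\eta)$ bits, while
Theorem~\ref{thm:main} gives $\poly(\log(1/\eta))/\eta$.

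\begin{proof}
\emph{Construction.} The observations are $0$, $1$, $\$$ and $\#$. In every
state, $\$$ and $\#$ have probability $\beta$ each, and each bit has
probability $(1-2\beta)/2$. The states are $\st{idle}$, $\st{hit}$,
$\st{miss}$, and $\st{wait}_j$, $\st{hold}_{j,a}$, $\st{check}_{j,a}$ for
$0\le j<d$ and $a\in\{0,1\}$. The initial state is $\st{idle}$. The risk is
$1$ in $\st{hit}$ and $0$ elsewhere. The observation determines the successor:
\begin{itemize}
\item The letter $\#$ leads to $\st{idle}$.
\item The letter $\$$ leads from $\st{hold}_{j,a}$ to $\st{check}_{j,a}$, and
from all other states to $\st{miss}$.
\item A bit $z$ leaves $\st{idle}$, $\st{hit}$ and $\st{miss}$ unchanged. It
decrements $j$ modulo $d$ in $\st{hold}_{j,a}$, and decrements $j>0$ in
$\st{wait}_j$ and $\st{check}_{j,a}$. It leads from $\st{wait}_0$ to
$\st{hold}_{d-1,z}$. From $\st{check}_{0,a}$ it leads to $\st{hit}$ if $z=a$,
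and to $\st{miss}$ otherwise.
\end{itemize}
The only choice is in $\st{idle}$. Its second action, \emph{commit}, draws $j$
uniformly and treats the current observation as $\st{wait}_j$ would.

Consider a word $y\,\$\,c$ read from $\st{idle}$, where
$y=y_0\dots y_{N-1}$ and $c=c_0\dots c_{d-1}$ are bit strings. A run that
commits at $y_i$ and draws $j$ ends in $\st{hit}$ exactly if $i+j<N$ and
$y_{i+j}=c_{(i+j)\bmod d}$. All other runs end in $\st{miss}$. Let $a_i(y,c)$
be the fraction of draws $j$ that end in $\st{hit}$. Cut $y$ into $m=N/d$
\emph{frames} of length $d$. If $c$ equals a frame, committing at the start of
that frame gives conditional risk $1$.

Below, we bound the relaxed risk by conditioning on the history up to and
including the choice to commit. The risk of the trace is an average of these
conditional risks and of zeros. We use only that a relaxation changes the
probability of each step by a factor $1\pm\eta$.

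\smallskip\noindent\emph{(a)} Take $\beta=1/4$, but let $\st{hit}$ emit $0$
with probability $1/8$ and $\st{miss}$ emit $0$ with probability $1/2$. In
these two states the other three letters share the rest equally. Consider the
traces $y\,\$\,c\,0^{20N}$. If $c$ is a frame of $y$, then $0$-soundness
forces $\rho\ge1$.

Suppose instead that $a_i(y,c)<1$ for all $i$, and let $\eta=1/2$. After any
commit, the rest of the trace is emitted and ends in $\st{miss}$ with
probability at least $d^{-1}16^{-(N+d+1)}4^{-20N}$. It is emitted and ends in
$\st{hit}$ with probability at most $(3/16)^{20N}$. As $16\,(3/4)^{20}<1$, the
relaxed risk tends to zero as $d$ grows. So precision forces $\rho<1$.

The configuration of the monitor after $y\,\$$ determines the set of $c$ for
which $\rho\ge1$. This set contains all frames of $y$. It has at most $N$
elements, since $a_i(y,c)=1$ determines $c$. At most $N^m$ strings $y$ can
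therefore share a configuration, and there are at least
$2^N/N^m\ge2^{19N/20}$ configurations.

\smallskip\noindent\emph{(b)} Use the unmodified construction with
$\beta=1/(8N)$. The observations are now independent and identically
distributed under every scheduler. For every prefix $\tau$, the relaxed risk
of $\tau\#y\,\$\,c$ is at most
\[
 \Big(\frac{1+\eta}{1-\eta}\Big)^{N+d+1}\max_ia_i(y,c)
 \le1.1\,\max_ia_i(y,c).
\]
So a precise monitor can output $\rho\ge1$ only if some $a_i(y,c)$ exceeds
$3/4$. By Hoeffding's inequality and a union bound, for fixed $y$ this holds
for at most a fraction $Ne^{-d/8}\le2^{-d/8}$ of the strings $c$.

Suppose that the monitor has at most $2^{N/32}$ configurations at each time.
Fix $\tau$, and let $q(y)$ be the configuration after $\tau\#y\,\$$. Let
$G(q)$ be the set of $c$ on which the monitor, started in $q$, ends with an
output of at least $1$. Every $G(q(y))$ has density at most $2^{-d/8}$. Take a
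union bound over configurations and sets of frames. For uniformly random $y$,
the probability that at least half of its frames lie in $G(q(y))$ is at most
\[
 2^{N/32}\cdot2^m\cdot2^{-dm/16}\le1/2 .
\]
Hence there is an index $i(\tau)$ such that frame number $i(\tau)$ lies
outside $G(q(y))$ with probability at least $1/4$.

Divide time into slots of $N+d+2$ steps. In the slot that follows $\tau$, let
the scheduler commit at the start of frame $i(\tau)$, provided the slot so far
consists of $\#$ followed by bits. With conditional probability at least
\[
 \pi=\beta^2(1-2\beta)^{N+d}\cdot2^{-d}/4=N^{-O(1)},
\]
the slot reads $\#y\,\$\,c$, where $c$ equals that frame and lies outside
$G(q(y))$. Then $R_\sigma=1>\rho$. Within $\lceil1/\pi\rceil$ slots this
happens with probability at least $1-1/e>1/2$, which contradicts soundness.
\qed
\end{proof}

\begin{remark}
Soundness must refer to the risk $R_\sigma$ under the actual scheduler. Asking
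for $\rho\ge R$ with high probability is no easier than $0$-soundness. Indeed,
add an initial action that leads to a state of risk zero in which the
scheduler picks every observation. This changes neither $R$ nor $R^\eta$, and
makes each trace certain under some scheduler.
\end{remark}

\subsection{Predictable traces obstruct promptness}

\begin{theorem}\label{thm:hard}
Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no algorithm is $\delta$-sound
and $(\eta,\eps)$-precise for all MDPs with both memory and time per
observation bounded by $\poly(|\mdp|,1/\eta,L)$.
\end{theorem}
\begin{proof}
We reduce from the maximum cut problem on $d\ge2$ vertices. Let
$q_1,\dots,q_d$ be the first $d$ primes, $N=q_1\cdots q_d$ and
$K=\binom d2$. In a first phase, every state emits $\$$ with probability $1/N$
and $\#$ otherwise. The scheduler may wait, or \emph{start} once. Starting
draws a uniform pair $\{i,j\}$ and counts the letters $\#$ modulo $q_iq_j$,
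beginning with the current step. At $\$$, the run remembers the pair and
whether exactly one of $q_i,q_j$ divides the count. It then emits $K$ fair
bits, read as the adjacency matrix of a graph $G$. It ends in a state of risk
$1$ if exactly one of the two primes divided the count and $\{i,j\}$ is an
edge. All other runs have risk $0$. This MDP has size $\poly(d)$ and does not
depend on $G$.

Let $\tau_G=\#^N\$\,G$. Starting so that $a$ letters are counted gives risk
$1/K$ times the size of the cut defined by $\{i: q_i\mid a\}$. By the Chinese
remainder theorem, every set of vertices arises for some $1\le a\le N$. So
$K\cdot R(\tau_G)$ is the size of a maximum cut. It is attained by a scheduler
under which $\tau_G$ has probability at least $2^{-K}/(4N)$. For
$\delta=2^{-K}/(8N)$, soundness thus forces $\rho(\tau_G)\ge R(\tau_G)$.

A counting step has only two outcomes, so in $\mdp^\eta$ the probability of
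$\#$ changes by a factor within $1\pm2\eta/N$. From the start on, there are at
most $K+2$ other steps. Conditioning on the history up to the start gives
$R^\eta(\tau_G)\le e^{O(\eta K)}R(\tau_G)$. Choose $\eta=\eps=1/(cK^2)$ for a
large constant $c$. Then $\lfloor K\rho(\tau_G)\rfloor$ is the size of a
maximum cut.

Here $L=\poly(d)$. The configuration after $\#^N\$$ thus has $\poly(d)$ bits,
and it depends only on $d$. With this configuration as advice, feeding $G$ to
the monitor solves the maximum cut problem in polynomial time. \qed
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Junges, Torfah and Seshia~\cite{jts}, who defined
the trace risk and computed it through conditional
reachability~\cite{baier}. \v{C}e\v{s}ka et al.~\cite{ceska} decide thresholds
for conditional probabilities in linear time on acyclic MDPs. We apply their
test to the window. Related root-finding procedures are used for imprecise
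Markov trees~\cite{cooman}. Skurka et al.~\cite{skurka} learn interval models
and monitor them by unrolling. These algorithms are exact and work on the
whole trace. Allan~\cite{allan} studies robust filters for continuous-time
hidden Markov models by means of optimal control.

Approximate filters and finite windows are usually justified by forgetting,
which follows from mixing~\cite{boyen} or from informative
observations~\cite{golowich}. Those results approximate the belief of a known
policy. We make no such assumption, and the scheduler is unknown. In exchange,
our upper bound refers to a relaxed model. Combining a window with a summary
of the past is the idea of moving horizon estimation~\cite{rao}. Allowing
answers that are correct for a slightly perturbed input follows
$\delta$-complete decision procedures~\cite{gao}. Henzinger and
Sara\c{c}~\cite{henzinger} study trade-offs between the precision and the
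resources of monitors in general.

Several ingredients are classical. Pointwise maxima of distributions underlie
Shtarkov's universal code~\cite{shtarkov}, and raising small weights is
familiar from tracking the best expert~\cite{herbster}. The first half of the
proof of Proposition~\ref{prop:sound} is Ville's inequality~\cite{ville}, and
Lemma~\ref{lem:tilt} uses a truncated exponential change of measure. The lower
bounds adapt counting arguments from one-way communication~\cite{kremer} and
the encoding of assignments by residues modulo primes~\cite{stockmeyer}.

\section{Conclusion}

Forward filtering for MDPs becomes tractable once both an arbitrarily small
failure probability and a tolerance on the probabilities are allowed, and
neither allowance suffices alone. The tolerance has a price: on long traces,
$R^\eta$ can be far above $R$ if the system has features that are neither
observed nor forgotten. We have not measured this gap or the running time on
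benchmarks. It also remains open whether the tolerance can be removed when
soundness is required only at one prescribed time, since
Theorem~\ref{thm:lower}(b) relies on repeated attempts.

\appendix
\section{Proof of Lemma~\ref{lem:query}}\label{app:query}

Write $\val$ for the value of the query and $m=|w|$. For $\lambda\ge0$, we
have $\val>\lambda$ exactly if $xA(c-\lambda\one)>0$ for some admissible $x$
and $A$. Run \eqref{eq:bellman} from $V_m=c-\lambda\one$. The condition
becomes
\begin{equation}\label{eq:test}
 \sum_s\max\{x^-(s)V_0(s),\,x^+(s)V_0(s)\}>0 .
\end{equation}
We evaluate the recursion and this sum in floating-point arithmetic, rounding
every operation upward. Let $\hat V_j$ be the computed vectors. We say that
the test \emph{accepts} $\lambda$ if the computed sum is positive.

\paragraph{Rounding errors.}
With mantissas of $f$ bits, a sum of $O(n)$ products is overestimated by at
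most $\beta$ times the sum of their absolute values, where
$\beta=O(n2^{-f})$. Choose $f=O(F)$ so that
$((1+\beta)/(1-\beta))^{m+2}\le1+\zeta/3$.

Upward rounding gives $\hat V_j\ge V_j$. So if the test rejects $\lambda$,
then \eqref{eq:test} fails and $\val\le\lambda$.

For the converse, we claim that for each $j$ some
$A\in\mats_{z_{j+1}\dots z_m}$ satisfies
\[
 \hat V_j\le(1+\beta)^{m-j+1}Ac-(1-\beta)^{m-j+1}\lambda A\one .
\]
This holds for $j=m$, with the identity matrix. The map $g(v)=v+\beta|v|$ is
increasing, and $g(a-a')\le(1+\beta)a-(1-\beta)a'$ for $a,a'\ge0$. If the
computation selects $\alpha$ in state $s$, then
\[
 \hat V_{j-1}(s)\le\sum_{s'}P(s,\alpha)(s',z_j)\,g(\hat V_j(s')).
\]
Prepending the selected actions to $A$ proves the claim for $j-1$. Apply the
same argument to the final sum. If the test accepts $\lambda$, then
$(1+\beta)^{m+2}xAc>(1-\beta)^{m+2}\lambda|xA|$ for some admissible $x$ and
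$A$. Hence $\val>\lambda/(1+\zeta/3)$.

\paragraph{Bisection.}
The test with $\lambda=0$ therefore decides whether $\val=0$. If $\val>0$,
some path that emits $w$ leads from the support of $x^+$ to the support of
$c$. A deterministic scheduler that follows it shows that
$\val\ge2^{-3B-bm}/n$. Also $\val\le2^B$. The test thus accepts a power of two
just below the first bound, and rejects $2^{B+1}$.

Consider the floating-point numbers in this range whose mantissas have
$O(\log(2/\zeta))$ bits, so that neighbors differ by a factor of at most
$1+\zeta/3$. There are $2^{O(F)}$ of them. Binary search maintains an accepted
lower end and a rejected upper end. After $O(F)$ tests it finds neighbors
$\lambda_1<\lambda_2$ such that $\lambda_1$ is accepted and $\lambda_2$ is
rejected. We return $\lambda_2$, which satisfies
\[
 \val\le\lambda_2\le(1+\zeta/3)\lambda_1\le(1+\zeta/3)^2\val
 \le(1+\zeta)\val .
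\]

Finally, a test performs $O((m+1)|\mdp|)$ operations. Each of them widens the
range of exponents by $O(B+b+f)$, even under cancellation. So exponents have
$O(F)$ bits as well. \qed

\end{document}
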